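# Quantitative Equilibrium Fluctuations for Lattice Gases

Claude

*Autonomous unpublished manuscript*

**Abstract:** Benois, Esposito and Marra proved that the equilibrium fluctuation field of a three-dimensional thermal lattice gas, seen from the Euler waves, converges to a generalized Ornstein–Uhlenbeck process. We make this theorem quantitative and extend it to all $d\ge3$ and to arbitrary velocity sets, collision rules and product equilibria. On a torus of side $\varepsilon^{-1}$, the Gaussian approximation holds in path space with a polynomial rate. The space-time covariance is approximated with error $\varepsilon^{1/2}$ for $d=3$ and $\varepsilon$ for $d\ge4$, up to logarithms. The Green–Kubo integral with Laplace cutoff $\lambda$ converges at rate $\lambda^{1/2}$ for $d=3$, $\lambda\log(1/\lambda)$ for $d=4$ and $\lambda$ for $d\ge5$. These are the rates predicted from the long-time tails.

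**Key Words:** Fluctuations, lattice gases, Navier–Stokes equation, Green–Kubo formula.

**MSC Classification:** 60K35, 82C22

## 1. Introduction.

This paper concerns the speed at which the equilibrium fluctuations of a stochastic lattice gas become Gaussian. In the models of [EMY] and [BEM1], particles carry velocities from a finite set, perform asymmetric exclusion jumps, and collide on the sites. On the diffusive scale, the fluctuation field of the conserved quantities should solve the linearized Navier–Stokes equations with noise, with an Euler part of size $\varepsilon^{-1}$. Benois, Esposito and Marra [BEM2] removed the Euler waves and proved, for $d=3$, that the remaining field converges in law to an Ornstein–Uhlenbeck process. Their argument uses compactness and gives no rate.

Kinetic theory suggests what to expect. Current correlations should decay like $t^{-d/2}$ [AW]. The Green–Kubo integral with Laplace cutoff $\lambda$ should then differ from its limit by the order of

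$$\vartheta(\lambda)=\lambda^{1/2}\ \ (d=3),\qquad \lambda\log(e/\lambda)\ \ (d=4),\qquad \lambda\ \ (d\ge5).$$

Sound waves have frequency of order $\varepsilon$, so for $d=3$ their damping should have a relative correction $\varepsilon^{1/2}$ [ED]. We prove upper bounds of these orders, the second up to a logarithm, together with a polynomial rate in path space. We prove no lower bounds, and we do not optimize the path-space exponent.

The main step is an estimate for the equation $(\lambda-\mathcal L)u=g$, where $\mathcal L$ is the generator and $g$ is a current. Expand $u$ in products of occupation variables and regard each factor as an excitation. We must show that $u$ gives little weight to excitations with wave number below $\lambda^{1/2}$.

Let $a(k)$ remove a conserved excitation of wave number $k$. Commuting it with $\mathcal L$ gives a dissipative equation for $a(k)u$, in which the Euler operator is a harmless rotation. There are two extra terms. The first describes encounters between excitations, and is small because small wave numbers occupy little volume. The second renormalizes the diffusion coefficient and is as large as the dissipation. We reduce it to relative size $\delta$ by adding a fixed local corrector to $a(k)$. What remains still contains another excitation, and for this reason it is bounded by $\delta^2$ times the quantity being estimated. One absorption gives the rate $\vartheta(\lambda)$. No spectral gap or local ergodicity is needed.

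For asymmetric exclusion in $d\ge3$, the fluctuation-dissipation equation was solved in [LY] and the fluctuation limit was obtained in [CLO]; see also [LOV] and [KLO]. The stochastic Burgers equation is treated in [CGT], and two-dimensional exclusion in [M]. Rates are known for reversible systems. Gess and Konarovskyi [GK] treat symmetric simple exclusion in path space. The closest results are those of Gu, Mourrat and Nitzschner [GMN], who quantify the two-point function and the Green–Kubo formula for reversible non-gradient systems, with an unspecified exponent; see also [FGW]. To our knowledge no rate was known in $d\ge3$ at fixed asymmetry, even for simple exclusion.

Several of our tools have antecedents. The estimates on the degree follow [LY] and [SVY]. Differentiating the equation with respect to the configuration recalls [NS], [GO] and the pull-through formula of quantum field theory. Using a corrector of fixed accuracy to obtain a power law is in the spirit of [AL].

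Section 2 describes the model and Section 3 states the results. In Section 4 we deduce the fluctuation theorem from a quantitative Boltzmann–Gibbs principle, which is proved in Section 5. The Appendix contains a locality lemma and a lemma on time averages.

## 2. Model and currents.

Let $d\ge3$, let $\mathcal V\subset\mathbb R^d$ be finite, and let $\chi>0$ satisfy $2\chi\ge|v_\alpha|$ for all $v\in\mathcal V$ and $\alpha\le d$. Let $\mathcal Q$ be a set of quadruples $q=(v,w,v',w')$ of distinct velocities, stable under interchange of the two pairs. On the torus $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$, with $\varepsilon=1/L$, the variables $\eta(x,v)\in\{0,1\}$ evolve with generator

$$\mathcal Lf=\sum_{x,v,|e|=1}\Big(\chi+\frac{e\cdot v}2\Big)\eta(x,v)\big[f(\eta^{x,x+e,v})-f(\eta)\big]+\sum_{x,q}\big[f(\eta^{x,q})-f(\eta)\big].$$

Here $\eta^{x,x+e,v}$ has the variables $(x,v)$ and $(x+e,v)$ exchanged. If the four variables of $q$ at $x$ equal $(1,1,0,0)$, then $\eta^{x,q}$ has them replaced by $(0,0,1,1)$. Otherwise $\eta^{x,q}=\eta$. We write $P_t=e^{t\mathcal L}$ and $R_\lambda=(\lambda-\mathcal L)^{-1}$.

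A collision invariant is a function $\phi$ on $\mathcal V$ with $\phi(v)+\phi(w)=\phi(v')+\phi(w')$ for all $q\in\mathcal Q$. Fix one, $\phi_0$, and let $\mu$ be the product measure with means $\pi_v=(1+e^{-\phi_0(v)})^{-1}$. It is invariant, and the process always starts from it. Put $\sigma_v^2=\pi_v(1-\pi_v)$ and $\tilde\eta_{x,v}=(\eta(x,v)-\pi_v)/\sigma_v$.

The model of [BEM2] has $d=3$ and 32 velocities. Its invariants are spanned by $1$, $v$ and $|v|^2$ [BEM1], and its $\phi_0$ is a combination of $1$ and $|v|^2$. A single velocity with $\mathcal Q=\emptyset$ gives an asymmetric simple exclusion process.

A *move* $b$ is either an exchange of $(x,v)$ and $(x+e_\alpha,v)$, or the involution $(1,1,0,0)\leftrightarrow(0,0,1,1)$ attached to a pair $(x,q)$. Moves preserve $\mu$. With $\nabla_bf=f(\eta^b)-f(\eta)$, we have $\mathcal L=\sum_bc_b\nabla_b=S+A$, where the rates $c_b$ are bounded and

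$$S=\chi\sum_{\rm exch}\nabla_b+\frac12\sum_{\rm coll}\nabla_b,\qquad A=\sum_{\rm exch}\frac{\sigma_vv_\alpha}2(\tilde\eta_{x,v}-\tilde\eta_{x+e_\alpha,v})\nabla_b.\tag{2.1}$$

The adjoint $\mathcal L^*=S-A$ is a model of the same kind, with opposite drifts.

The scalar product of $L^2(\mu)$ is antilinear in its first argument, and $f^\circ=f-\mathbb Ef$. The Dirichlet form $\mathcal E(f)=-\langle f,Sf\rangle$ is comparable to $\sum_b\|\nabla_bf\|^2$, and $\mathcal E^{\rm ex}$ denotes its exchange part. We set

$$\|f\|_{1,\nu}^2=\nu\|f\|^2+\mathcal E(f),\qquad \|f\|_{-1,\nu}^2=\langle f,(\nu-S)^{-1}f\rangle.$$

*Conserved quantities and currents*

Choose an orthonormal basis $(c^\beta)$ of $\mathbb R^{\mathcal V}$ whose first $m$ elements span the vectors $(\sigma_v\phi(v))_v$, with $\phi$ a collision invariant. The conserved quantities are $I_x=(I_x^\beta)_{\beta\le m}$, where $I_x^\beta=\sum_vc_v^\beta\tilde\eta_{x,v}$. In this basis the compressibility matrix is the identity. We write $f^\parallel$ for the orthogonal projection of $f$ on the span of all the $I_x^\beta$, and $f^\perp=f-f^\parallel$.

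Let $\mathcal G$ be the space of real local functions $g$ with $\mathbb Eg=0$ and $\sum_x\mathbb E[gI_x]=0$. With $\tau_x$ the translations, a direct computation gives

$$\mathcal LI_0=\chi\Delta I_0+\sum_\alpha(\tau_{-e_\alpha}-1)\Big(\tfrac12E_\alpha(I_0+I_{e_\alpha})+g_\alpha\Big),\tag{2.2}$$

where $E_\alpha^{\beta\gamma}=\sum_vc_v^\beta c_v^\gamma v_\alpha(1-2\pi_v)$ and

$$g_\alpha^\beta=\Big(\sum_vc_v^\beta v_\alpha\big[(\tfrac12-\pi_v)(\tilde\eta_{0,v}+\tilde\eta_{e_\alpha,v})-\sigma_v\tilde\eta_{0,v}\tilde\eta_{e_\alpha,v}\big]\Big)^\perp\in\mathcal G.$$

The wave numbers of the torus are the points $k\in2\pi\varepsilon\mathbb Z^d\cap(-\pi,\pi]^d$. For a local function $\varphi$ put $\hat\varphi(k)=\varepsilon^{d/2}\sum_xe^{ik\cdot x}\tau_x\varphi$. Let $\theta_\alpha=e^{ik_\alpha}-1$ and $\omega(k)=\sum_\alpha|\theta_\alpha|^2\asymp|k|^2$. Then

$$\mathcal L\hat I(k)=\Big(i\sum_\alpha\sin k_\alpha\,E_\alpha-\chi\omega\Big)\hat I(k)+\sum_\alpha\theta_\alpha\hat g_\alpha(k).\tag{2.3}$$

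For $\mathcal L^*$, both $E_\alpha$ and $g_\alpha$ change sign. Note also that $\|\hat g(k)^\parallel\|\le C|k|$ for every $g\in\mathcal G$.

Throughout, $L$ is large. Constants may depend on the model, on the time horizon and on fixed local functions, but never on $L$, $\lambda$ or a wave number.

## 3. Fluctuation field and results.

For the process on $\mathbb Z^d$ and $g,g'\in\mathcal G$, set

$$K_\lambda(g',g)=\int_0^\infty e^{-\lambda t}\sum_x\langle\tau_xg',P_tg\rangle\,dt.$$

Its limit $K_0$ as $\lambda\to0$ exists by Theorem 3.3 below. The diffusion tensor is

$$D_{\alpha\alpha'}^{\beta\gamma}=\chi\delta_{\alpha\alpha'}\delta_{\beta\gamma}+K_0(g_{\alpha'}^\gamma,g_\alpha^\beta).$$

For $n\in\mathbb Z^d$ let $\langle n\rangle=1+|n|$ and

$$E(n)=2\pi\sum_\alpha n_\alpha E_\alpha,\qquad D(n)=4\pi^2\sum_{\alpha,\alpha'}n_\alpha n_{\alpha'}D_{\alpha\alpha'},\qquad \mathsf A_\varepsilon(n)=i\varepsilon^{-1}E(n)-D(n).$$

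The matrix $E(n)$ is real symmetric. Since $K_\lambda(g,g)\ge0$, we have $D(n)+D(n)^T\ge0$.

The fluctuation field and its version in the frame of the Euler waves have Fourier coefficients

$$\zeta_t^\varepsilon(n)=\hat I(2\pi\varepsilon n)(\eta_{t/\varepsilon^2}),\qquad \xi_t^\varepsilon(n)=e^{-itE(n)/\varepsilon}\zeta_t^\varepsilon(n).$$

Up to the choice of basis, $\xi^\varepsilon$ is the field of [BEM2]. We regard it as a path in the Sobolev space $\mathcal H_{-k}$, with squared norm $\sum_n\langle n\rangle^{-2k}|\xi(n)|^2$.

Let $Y^\varepsilon$ be the solution of the linearized fluctuating Navier–Stokes equations

$$dY^\varepsilon(n)=\mathsf A_\varepsilon(n)Y^\varepsilon(n)\,dt+\big(D(n)+D(n)^T\big)^{1/2}dB(n),$$

started from white noise, where $B$ is a cylindrical Wiener process. Put $Z_t^\varepsilon(n)=e^{-itE(n)/\varepsilon}Y_t^\varepsilon(n)$.

Let $\bar D(n)=\sum_\Pi\Pi D(n)\Pi$, where $\Pi$ runs over the spectral projections of $E(n)$. Let $Z$ be the stationary Ornstein–Uhlenbeck process with $\mathbb E[Z_t(n)Z_s(n)^\dagger]=e^{-(t-s)\bar D(n)}$ for $t\ge s$. This is the averaged process of [BEM2]. To compare with it we use the condition

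$$\text{distinct eigenvalues of }E(n)\text{ are at distance at least }c>0,\text{ uniformly in }n.\tag{G}$$

Condition (G) holds for simple exclusion. It also holds in the setting of [BEM2]. There, by cubic symmetry, $E_\alpha$ only couples the momentum $v_\alpha$ to a fixed even invariant, so the eigenvalues of $E(n)$ are $0$ and $\pm c_0|n|$.

Finally, put $r_\varepsilon=(\varepsilon|\log\varepsilon|)^{1/2}$ if $d=3$, and $r_\varepsilon=\varepsilon|\log\varepsilon|^3$ if $d\ge4$. Our main result is the following.

**Theorem 3.1.** *For every $T>0$ there are positive constants $C,k_0,\kappa$ with the following properties.*

*(a) For all $n\in\mathbb Z^d$ and $0\le t\le T$,*

$$\Big|\mathbb E\big[\zeta_t^\varepsilon(n)\zeta_0^\varepsilon(n)^\dagger\big]-e^{t\mathsf A_\varepsilon(n)}\Big|+\mathbb E\Big|\mathbb E[\zeta_t^\varepsilon(n)\mid\eta_0]-e^{t\mathsf A_\varepsilon(n)}\zeta_0^\varepsilon(n)\Big|^2\le C\langle n\rangle^Cr_\varepsilon.$$

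*(b) Let $F$ be a measurable function on $D([0,T],\mathcal H_{-k_0})$, bounded by $1$ and $1$-Lipschitz for the uniform norm. Then*

$$\big|\mathbb EF(\xi^\varepsilon)-\mathbb EF(Z^\varepsilon)\big|\le C\varepsilon^\kappa.$$

*(c) Under (G), part (b) also holds with $Z$ in place of $Z^\varepsilon$, and for $0\le s\le t\le T$,*

$$\Big|\mathbb E\big[\xi_t^\varepsilon(n)\xi_s^\varepsilon(n)^\dagger\big]-e^{-(t-s)\bar D(n)}\Big|\le C\langle n\rangle^Cr_\varepsilon.$$

Part (c) contains the convergence theorem of [BEM2].

The proof rests on the decomposition $\hat g=-\mathcal Lu+\lambda u^\parallel+\lambda u^\perp$, where $u=R_\lambda\hat g$. The first term produces noise, the second produces dissipation, and the third is an error. The next theorem bounds this error.

**Theorem 3.2 (Quantitative Boltzmann–Gibbs principle).** *Let $g\in\mathcal G$ and $\varepsilon^2\le\lambda\le1$. Let $p$ be any wave number of the torus, and let $u=R_\lambda\hat g(p)$. Then $\|\hat g(p)\|_{-1,\varepsilon^2}+\|u\|_{1,\lambda}\le C$ and*

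$$\lambda\|u^\perp\|^2+\|\lambda u^\perp\|_{-1,\varepsilon^2}^2\le C\vartheta(\lambda).$$

**Theorem 3.3 (Green–Kubo formula).** *For $g,g'\in\mathcal G$ the limit $K_0(g',g)$ exists, and for $0<\lambda\le1$,*

$$|K_\lambda(g',g)-K_0(g',g)|\le C\vartheta(\lambda).$$

## 4. Limiting distribution of the fluctuation field.

In this section we assume Theorem 3.2, for both $\mathcal L$ and $\mathcal L^*$.

*The diffusion tensor*

Fix $g,g'\in\mathcal G$. Let $u=R_\lambda\hat g(p)$ and $K_\lambda^L(p)=\langle\hat g'(p),u\rangle$. By translation invariance, $u^\parallel$ is a combination of the $\hat I^\beta(p)$.

Test the equation for $u$ against $u^\parallel$, take real parts, and use (2.3) for $\mathcal L^*$. The matrix in (2.3) is dissipative, $|\langle\hat g_\alpha^\beta(p),u\rangle|\le C$, and $\|\hat g(p)^\parallel\|\le C|p|$. Therefore

$$\|u^\parallel\|\le C|p|/\lambda.\tag{4.1}$$

For $\lambda\le\lambda'\le\min(2\lambda,1)$, the resolvent identity, Theorem 3.2 and (4.1) give

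$$|K_\lambda^L(p)-K_{\lambda'}^L(p)|=(\lambda'-\lambda)\,|\langle R_{\lambda'}^*\hat g'(p),u\rangle|\le C\vartheta(\lambda)(1+|p|/\lambda)^2.\tag{4.2}$$

*Proof of Theorem 3.3.* By Lemma A.1, $K_\lambda^L(0)\to K_\lambda$ as $L\to\infty$. Pass to the limit in (4.2) at $p=0$, and use $\sum_{j\ge0}\vartheta(2^{-j}\lambda)\le C\vartheta(\lambda)$. ∎

Let $\lambda_j=2^{-j}$ and $\ell_j=C_0(j+1)2^j$, with $C_0$ a large integer. Let $\vartheta_j=\lambda_j^{1/2}$ if $d=3$, and $\vartheta_j=(j+1)^2\lambda_j$ if $d\ge4$. When $4\ell_j\le L$ we have $\varepsilon\le\lambda_j\le\vartheta_j$. For the largest such $j$, $\vartheta_j\asymp r_\varepsilon$.

**Lemma 4.1.** *If $4\ell_j\le L$ and $p=2\pi\varepsilon n$, then $|K_{\lambda_j}^L(p)-K_0|\le C\langle n\rangle^3\vartheta_j$.*

*Proof.* Let $h_i$ be given by Lemma A.1 with parameters $\lambda_i,\ell_i$, and put $k_i(p)=\sum_xe^{-ip\cdot x}\langle\tau_xg',h_i\rangle$. This is a trigonometric polynomial of degree $O(\ell_i)$ that does not depend on $L$. If $C_0$ is large, then $|k_i(p)-K_{\lambda_i}^L(p)|\le C\lambda_i^2$ on every torus with $L\ge4\ell_i$.

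The wave numbers of these tori are dense. Hence (4.2) gives, for all $p\in\mathbb R^d$,

$$|k_{i+1}(p)-k_i(p)|\le C\vartheta(\lambda_i)(1+|p|/\lambda_i)^2.$$

The polynomial $k_{i+1}-k_i$ equals its convolution with $\ell_i^dV(\ell_i\,\cdot)$, where $V$ is a fixed Schwartz function whose Fourier transform is $1$ on a large ball. Since $\ell_i\lambda_i\ge1$, its gradient obeys the same bound multiplied by $C\ell_i$. Summing over $i<j$,

$$|k_j(p)-k_j(0)|\le C|p|(1+|p|/\lambda_j)^2\Big(1+\sum_{i<j}\ell_i\vartheta(\lambda_i)\Big)\le C\langle n\rangle^3\vartheta_j,$$

where we used $\varepsilon\le\lambda_j/(j+1)$. Finally, $|k_j(0)-K_0|\le C\vartheta(\lambda_j)$ by Theorem 3.3. ∎

*The modified fluctuation field*

From now on in this section, $\lesssim$ denotes an inequality up to a factor $C\langle n\rangle^C$. Take $\lambda=\lambda_j$ with $4\ell_j\le L$, and a wave number $p=2\pi\varepsilon n$ of the torus. Put $\mathsf A=\varepsilon^2\mathsf A_\varepsilon(n)$ and

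$$u_\alpha=R_\lambda\hat g_\alpha(p),\qquad \Phi=\hat I(p)+\sum_\alpha\theta_\alpha u_\alpha^\perp,\qquad \Psi=\mathcal L\Phi-\mathsf A\Phi.$$

Define $\Phi^*$ and $\Psi^*$ in the same way for $\mathcal L^*$. By the definition of $D$, the matrix for $\mathcal L^*$ is $\mathsf A^\dagger$.

**Proposition 4.2.** *Componentwise, and for the adjoint system as well,*

$$\|\Phi-\hat I(p)\|\lesssim\vartheta_j,\qquad \mathcal E(\Phi)\lesssim\varepsilon^2,\qquad \|\Psi\|_{-1,\varepsilon^2}\lesssim\varepsilon\vartheta_j^{1/2},\qquad |\langle\Phi^*,\Psi\rangle|\lesssim\varepsilon^2\vartheta_j.$$

*Proof.* Theorem 3.2 and (4.1) give $\|u_\alpha^\perp\|^2\lesssim\vartheta_j/\lambda$ and $\|u_\alpha^\perp\|_{1,\varepsilon^2}\lesssim1$. The first two bounds follow.

By (2.3) for $\mathcal L^*$,

$$\langle\hat I^\gamma(p),\mathcal L(u_\alpha^\beta)^\perp\rangle=-\sum_{\alpha'}\bar\theta_{\alpha'}\langle\hat g_{\alpha'}^\gamma(p),u_\alpha^\beta\rangle.$$

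Combining this with (2.3), Lemma 4.1 and Taylor's formula, we get $\|\Psi^\parallel\|\lesssim\varepsilon^2\vartheta_j+\varepsilon^3\lesssim\varepsilon^2\vartheta_j$.

In the orthogonal component the currents cancel, leaving

$$\Psi^\perp=(\lambda-\mathsf A)\sum_\alpha\theta_\alpha u_\alpha^\perp-\sum_\alpha\theta_\alpha(\mathcal Lu_\alpha^\parallel)^\perp.$$

Here $|\mathsf A|\lesssim\varepsilon\le\lambda$. By (2.3) and (4.1), $\|(\mathcal Lu_\alpha^\parallel)^\perp\|_{-1,\varepsilon^2}\lesssim\varepsilon^2/\lambda\le\lambda$. The third bound now follows from Theorem 3.2. For the last one,

$$|\langle\Phi^*,\Psi\rangle|\lesssim\|\Psi^\parallel\|+\varepsilon^2\lambda\max_{\alpha,\alpha'}\Big(\|u_{\alpha'}^{*\perp}\|\,\|u_\alpha^\perp\|+\|u_{\alpha'}^{*\perp}\|_{1,\varepsilon^2}\Big)\lesssim\varepsilon^2\vartheta_j.\qquad∎$$

*Proof of Theorem 3.1 (a).* The claim is trivial for $|n|\ge L/2$. Otherwise take the largest allowed $j$, and let $t_0=T\varepsilon^{-2}$.

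Write $P_t\Phi=e^{t\mathsf A}\Phi+w_t$. Then $w_0=0$ and $\partial_tw=\mathcal Lw+e^{t\mathsf A}\Psi$. Since $|e^{t\mathsf A}|\le1$,

$$\partial_t\|w\|^2+\|w\|_{1,\varepsilon^2}^2\le2\varepsilon^2\|w\|^2+\|\Psi\|_{-1,\varepsilon^2}^2.$$

Gronwall's lemma gives

$$\sup_{t\le t_0}\|w_t\|^2+\int_0^{t_0}\|w_t\|_{1,\varepsilon^2}^2\,dt\lesssim\vartheta_j.\tag{4.3}$$

This proves the bound on the conditional expectation. The same estimate holds for $w_t^*=P_t^*\Phi^*-e^{t\mathsf A^\dagger}\Phi^*$.

The matrix $\mathsf C(t)_{\beta\gamma}=\langle\Phi^{*\gamma},P_t\Phi^\beta\rangle$ solves $\mathsf C'=\mathsf A\mathsf C+y$, where

$$y_{\beta\gamma}(t)=\langle(e^{t\mathsf A^\dagger}\Phi^*)^\gamma,\Psi^\beta\rangle+\langle w_t^{*\gamma},\Psi^\beta\rangle.$$

By Proposition 4.2, (4.3) and the Schwarz inequality, $\int_0^{t_0}|y|\,dt\lesssim\vartheta_j$. Thus $|\mathsf C(t)-e^{t\mathsf A}|\lesssim\vartheta_j$. Replacing $\Phi$ and $\Phi^*$ by $\hat I(p)$ costs an error of the same order. ∎

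*Proof of Theorem 3.1 (b) and (c).* The covariance bound in (c) follows from (a), stationarity and Lemma A.2. Let $\mathcal Z$ denote $Z^\varepsilon$, or $Z$ if (G) holds. We now use a shorter corrector. Take

$$a=\frac1{10d+8},\qquad \lambda=\lambda_j\asymp\varepsilon^a,\qquad \ell\asymp\lambda^{-2},$$

so that $\ell^{5d+4}\asymp\varepsilon^{-1}$.

*Step 1: reduction to a martingale.* Let $h_\alpha$ be given by Lemma A.1 for $g_\alpha$. By that lemma and (4.1),

$$\Phi=(1+U)\hat I(p)+\sum_\alpha\theta_\alpha\hat h_\alpha(p),\qquad |U|\lesssim\varepsilon,\tag{4.4}$$

up to an error smaller than every power of $\varepsilon$ in the supremum norm. Here $U$ is a constant matrix, and $h_\alpha$ has range $O(\ell)$ and is bounded by $C\ell$.

Moment bounds for sums of finitely dependent variables give $\|\Phi-\hat I(p)\|_{L^q}\lesssim\varepsilon\ell^{d+1}$ for each fixed $q$. Moves preserve $\mu$, so summing over the jumps gives

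$$\mathbb E\sup_{t\le t_0}|f(\eta_t)|^q\le C\varepsilon^{-d-2}\|f\|_{L^q}^q$$

for every $f$. With $q=4(d+2)$, the supremum in time of $|\Phi-\hat I(p)|$ has $L^2$ norm $\lesssim\varepsilon^{1/2}$.

We recall the maximal inequality for stationary finite Markov chains ([CLO, Lemma 4.3], also quoted in [BEM2, Section 5]). If each $f_s$ is in the range of $S$, then

$$\mathbb E\sup_{t\le t_0}\Big|\int_0^tf_s(\eta_s)\,ds\Big|^2\le C\int_0^{t_0}\langle f_s,(-S)^{-1}f_s\rangle\,ds.$$

Apply it to $-S(\varepsilon^2-S)^{-1}\Psi$, and apply the Schwarz inequality to the remainder $\varepsilon^2(\varepsilon^2-S)^{-1}\Psi$. This gives

$$\mathbb E\sup_{t\le t_0}\Big|\int_0^te^{-is\varepsilon E(n)}\Psi(\eta_s)\,ds\Big|^2\le Ct_0\|\Psi\|_{-1,\varepsilon^2}^2\lesssim\varepsilon^{a/2}.$$

Let $M_t(n)$ be the Dynkin martingale of $\Phi(\eta_{t/\varepsilon^2})$, and let $D_\varepsilon(t)=e^{-itE(n)/\varepsilon}D(n)e^{itE(n)/\varepsilon}$. Define $X(n)$ by

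$$dX=-D_\varepsilon(t)X\,dt+e^{-itE(n)/\varepsilon}dM,\qquad X_0=\xi_0^\varepsilon(n).$$

The propagator of this equation is a contraction, and $|D_\varepsilon|\lesssim1$. Variation of constants and an integration by parts give

$$\mathbb E\sup_{t\le T}|\xi_t^\varepsilon(n)-X_t(n)|^2\lesssim\varepsilon^{a/2}.\tag{4.5}$$

*Step 2: the bracket.* By (4.4), $\varepsilon^{-d/2-1}\nabla_b\Phi$ is, up to a negligible error, a function of the variables within distance $O(\ell)$ of $b$. Its size is $\lesssim\ell^{d+1}$. In particular the jumps of $M(n)$ are $\lesssim\varepsilon$.

Let $R<L/2$, and collect the real and imaginary parts of the modes $|n|\le R$ into one vector. The density of its predictable bracket is $\Gamma=\varepsilon^{-2}\sum_bc_b\nabla_b\Phi\otimes\nabla_b\Phi$. Proposition 4.2 and the finite range of dependence give

$$\mathbb E|\Gamma|\le CR^C,\qquad \mathbb E|\Gamma-\mathbb E\Gamma|^2\le CR^C\varepsilon^d\ell^{5d+4}\le CR^C\varepsilon^2.\tag{4.6}$$

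*Step 3: reduction to finite dimension.* Doob's inequality and (4.5) give $\mathbb E\sup_t|\xi_t^\varepsilon(n)|^2\lesssim1$ for $|n|<L/2$. For larger $n$ the same bound follows from $|\xi^\varepsilon(n)|\le C\varepsilon^{-d/2}$. If $k_0$ is large, removing the modes $|n|>R$ therefore changes $\mathbb EF$ by at most $C/R$.

Divide $[0,T]$ into $H$ equal intervals. By (4.6) and the Burkholder–Rosenthal inequality, the oscillation of $X$ on one interval has fourth moment at most $CR^C(H^{-2}+H^{-1}\varepsilon^2)$. Choose $H$ to be a large power of $R$, replace $X$ by the corresponding step path, and mollify $F$ in the finitely many remaining coordinates. We obtain a function $f$ of at most $CR^C$ variables, with three derivatives bounded by $CR^C$, such that

$$|\mathbb EF(\xi^\varepsilon)-\mathbb Ef(\Xi)|\le C(R^{-1}+R^C\varepsilon^{a/4}),\qquad \Xi=(X_{t_i}(n))_{i,\,|n|\le R}.$$

The process $\mathcal Z$ solves an equation of the same form, driven by a continuous Gaussian martingale. So the same reduction, with the same $f$, applies to it.

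*Step 4: Gaussian comparison.* We have $\Xi=\mathsf B_0\xi_0^\varepsilon+\int_0^T\mathsf B(s)\,dM_s$, with deterministic matrices of norm at most $CR^C$. Let $f_s$ be the convolution of $f$ with the centered Gaussian law of covariance $\int_s^T\mathsf B\,(\mathbb E\Gamma)\,\mathsf B^T$. Apply Itô's formula to $f_s$ along the martingale defining $\Xi$. The second-order terms are controlled by (4.6), and the third-order terms by the size of the jumps. Hence

$$|\mathbb Ef(\Xi)-\mathbb Ef_0(\mathsf B_0\xi_0^\varepsilon)|\le CR^C\varepsilon.$$

The initial field is a normalized sum of $L^d$ independent bounded vectors. Lindeberg's replacement makes it Gaussian at cost $CR^C\varepsilon^{d/2}$. We have thus replaced $\Xi$ by a centered Gaussian vector with the same covariance.

Distinct modes are uncorrelated by translation invariance. By (4.5) and the covariance bounds in (a) and (c), the covariance of $\Xi$ is within $CR^C\varepsilon^{a/4}$ of that of $(\mathcal Z_{t_i}(n))$. Interpolating linearly between the two covariances gives

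$$|\mathbb EF(\xi^\varepsilon)-\mathbb EF(\mathcal Z)|\le C(R^{-1}+R^C\varepsilon^{a/4}).$$

Take $R$ to be a small negative power of $\varepsilon$. ∎

## 5. The Boltzmann–Gibbs principle.

Throughout this section $\varepsilon^2\le\lambda\le1$. We often use the bound $\varepsilon^d\sum_k(\varepsilon^2+\omega(k))^{-1}\le C$, which holds because $d\ge3$.

*Local operators*

The products $\tilde\eta_B=\prod_{i\in B}\tilde\eta_i$, for $B\subset\mathbb T_L\times\mathcal V$, form an orthonormal basis. Define the degree operator $N$ and the operators $a_i$ by

$$N\tilde\eta_B=|B|\tilde\eta_B,\qquad a_i\tilde\eta_B=1_{i\in B}\,\tilde\eta_{B\setminus\{i\}}.$$

Exchanges commute with $N$. Put $a_x^\beta=\sum_vc_v^\beta a_{x,v}$, for all $\beta\le|\mathcal V|$.

A *local operator* $o$ is a real operator acting on the variables of a box $\Lambda$, tensored with the identity. We write $o_x$ for its translates and $o(k)=\varepsilon^{d/2}\sum_xe^{-ik\cdot x}o_x$. In particular $a(k)=(a^\beta(k))_{\beta\le m}$, and

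$$\|N^{1/2}f\|^2=\sum_k\|a(k)f\|^2+\sum_x\sum_{\beta>m}\|a_x^\beta f\|^2.\tag{5.1}$$

Let $I_\Lambda^\beta=\sum_{x\in\Lambda}I_x^\beta$. We use the following terms.

- $o$ is an *annihilator* if $o1=0$ and $oI_\Lambda^\beta$ is a constant for each $\beta\le m$. Its *symbol* is the function $o^*1$.
- An annihilator is *admissible* if these constants vanish, or equivalently if its symbol lies in $\mathcal G$.
- An annihilator is an *interaction* if its symbol is zero.

Each $a_i$ is an annihilator. Let $\mathbb E_\Lambda$ integrate out the variables in $\Lambda$. For a function $\varphi$ supported in $\Lambda$, put $o^\varphi f=\mathbb E_\Lambda[\varphi f]$. If $\varphi$ is centered, $o^\varphi$ is an annihilator with symbol $\varphi$.

The following operators are admissible: $\nabla_b$; the difference $a_x^\beta-a_y^\beta$; $a_x^\beta$ for $\beta>m$; any product of two annihilators; and the projection $\Pi_\Lambda$ on the span of the $\tilde\eta_B$ with at least two elements of $B$ in $\Lambda$. If $o$ is admissible, so is $o'o$ for every local $o'$.

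Call a weight $w:\mathbb N\to(0,\infty)$ *tame* if $1/4\le w(n+1)/w(n)\le4$. A local operator is a finite sum of homogeneous parts $o^{(j)}$, which change the degree by $j$. Thus $\|w(N)of\|\le C_o\|w(N)f\|$ for every tame $w$. The homogeneous parts of an admissible operator are admissible.

**Lemma 5.1.** *If $o$ is admissible, $w$ is tame and $|w'|\le w$, then*

$$\sum_x\Big(\|w(N)o_xf\|^2+\|o_xw'(N)f\|^2\Big)\le C_o\Big(\sup_n\big[(1+n)w(n)^2\big]\,\mathcal E(f)+\varepsilon^d\|Nw(N)f\|^2\Big).$$

*Proof.* For a probability $q$ on $\mathbb T_L$, put $|q|_-^2=\varepsilon^d\sum_{k\ne0}|\sum_yq(y)e^{ik\cdot y}|^2/\omega(k)$, which is at most $C$. For real $\varrho$, Fourier expansion gives

$$\sum_yq(y)\varrho(y)\le|q|_-\Big(\sum_{y,\alpha}|\varrho(y+e_\alpha)-\varrho(y)|^2\Big)^{1/2}+\varepsilon^{d/2}\Big(\sum_y\varrho(y)^2\Big)^{1/2}.$$

Take $\varrho(y)=\|a_{y,v}f\|$. The exchange $b$ of $(y,v)$ and $(y',v)$ conjugates $a_{y,v}$ into $a_{y',v}$, so $|\varrho(y)-\varrho(y')|\le\|\nabla_bf\|$. Hence

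$$\sum_yq(y)\|a_{y,v}f\|\le C|q|_-\,\mathcal E^{\rm ex}(f)^{1/2}+\varepsilon^{d/2}\|N^{1/2}f\|.\tag{5.2}$$

Repeat the argument with $q$ a point mass and $\varrho(y)=\|a_{y,v}a_if\|$. If $i=(x,v)$, first redefine $\varrho(x)$ as $\varrho(x+e_1)$, and replace the bonds at $x$ by short paths avoiding $x$. The exchanges that are used then commute with $a_i$. For $j\ne i$ we get

$$\|a_ja_if\|^2\le C\sum_{\rm exch}\|a_i\nabla_bf\|^2+C\varepsilon^d\|N^{1/2}a_if\|^2.$$

Summing over pairs at bounded distance gives

$$\sum_x\|\Pi_{\Lambda+x}f\|^2\le C_\Lambda\big(\mathcal E^{\rm ex}(N^{1/2}f)+\varepsilon^d\|Nf\|^2\big).\tag{5.3}$$

Among functions on $\Lambda$, the common kernel of $\Pi_\Lambda$ and of the $\nabla_b$ with $b$ inside $\Lambda$ is spanned by $1$ and the $I_\Lambda^\beta$. Indeed, such a function is affine. The exchanges make its coefficients independent of the site, and the collisions force them to come from a collision invariant.

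Therefore $o=o'\Pi_\Lambda+\sum_bo_b''\nabla_b$ for some local operators $o',o_b''$. The bound on $w(N)o_xf$ follows from (5.3) applied to $w(N)f$. The other bound follows from the identity $o^{(j)}w'(N)=w'(N-j)o^{(j)}$. ∎

If $o$ is an annihilator, then $o=o(1-\mathbb E_\Lambda)$. Moreover $\sum_x(1-\mathbb E_{\Lambda+x})\le|\Lambda|N$, and $o$ commutes with the moves disjoint from $\Lambda$. Consequently, for tame $w$,

$$\sum_{x,b}\|w(N)\nabla_bo_xf\|^2\le C_o\sum_b\|N^{1/2}w(N)\nabla_bf\|^2+\sum_{o'}\sum_x\|w(N)o_x'f\|^2,\tag{5.4}$$

where $o'$ runs over the finitely many admissible operators $\nabla_bo$ with $b$ meeting $\Lambda$.

Let $W=(M+N)^2$, with a constant $M\ge1$ to be fixed in Lemma 5.3, and put $|||f|||=\|Wf\|_{1,\lambda}$. Apply Lemma 5.1 to $Wf$ with $w(n)=(1+n)^{-1}$, and then use (5.4). For every admissible $o$ we obtain

$$\sum_x\big(\|(1+N)o_xf\|^2+\mathcal E(o_xf)\big)\le C_o|||f|||^2.\tag{5.5}$$

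If $o$ is an interaction, then $\mathbb E_{\Lambda+x}o_x=0$. So each $\tilde\eta_B$ occurs in $o_xf$ for at most $|\Lambda||B|$ values of $x$. The Schwarz inequality and (5.5) give, for *each* $k$,

$$\|o(k)f\|\le C_o\,\varepsilon^{d/2}|||f|||.\tag{5.6}$$

*Estimates in $H_{-1}$ and on the degree*

**Lemma 5.2.** *If $\mathbb Ef=0$ and $\nu\ge\varepsilon^2$, then*

$$\|f\|_{-1,\nu}^2\le C\sum_k\frac{\|(1+N)^{-1/2}a(k)f\|^2}{\nu+\omega(k)}+C\|Nf\|^2.$$

*Proof.* Let $w'(n)=n^{-1/2}1_{1\le n\le L}$. For any $f'$,

$$\langle f,f'\rangle=\langle1_{N>L}f,f'\rangle+\sum_i\langle(1+N)^{-1/2}a_if,\,a_iw'(N)f'\rangle.$$

The first term is at most $\varepsilon\|Nf\|\,\|f'\|\le\|Nf\|\,\|f'\|_{1,\nu}$ in absolute value.

Split the second term as in (5.1). The weight $w'$ is bounded by a multiple of the tame weight $(1+n+\varepsilon(1+n)^2)^{-1/2}$, and $\varepsilon^{d-1}\le\nu$. Lemma 5.1, applied to $a_{e_\alpha}^\beta-a_0^\beta$ and to $a_0^\beta$ with $\beta>m$, gives

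$$\sum_k(\nu+\omega)\|a(k)w'(N)f'\|^2+\sum_x\sum_{\beta>m}\|a_x^\beta w'(N)f'\|^2\le C\|f'\|_{1,\nu}^2.$$

Since $\sum_i\|(1+N)^{-1/2}a_if\|^2\le\|f\|^2$, the Schwarz inequality concludes the proof. ∎

Define

$$\|f\|_*^2=\|Nf\|^2+\sum_k\frac{\|a(k)f\|^2}{\varepsilon^2+\omega(k)}.$$

By Lemma 5.2, $\|f\|_{-1,\varepsilon^2}\le C\|f\|_*$ for centered $f$.

Let $\varphi\in\mathcal G$ have range $\ell$, and let $o$ be an annihilator. Then $o(k)\hat\varphi(p)$ is $\varepsilon^{d/2}$ times the transform at $p-k$ of the local function $\sum_xe^{ip\cdot x}o\tau_x\varphi$. When $o=a_0^\beta$ with $\beta\le m$, the mean of this local function is $O(|p|)$. Since $W$ preserves $\mathcal G$, it follows that

$$\|(o(k)\hat\varphi(p))^\circ\|\le C_{o,\varphi}\,\varepsilon^{d/2},\qquad \|\hat\varphi(p)\|_*+\|W\hat\varphi(p)\|_*\le C\ell^C\|\varphi\|.\tag{5.7}$$

**Lemma 5.3.** *If $M$ and $L$ are large and $(\lambda-\mathcal L)u=f$, then $|||u|||\le2\|Wf\|_{-1,\lambda}$.*

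*Proof.* Put $U=Wu$. Then

$$\|U\|_{1,\lambda}^2=\operatorname{Re}\langle U,Wf\rangle+\operatorname{Re}\langle U,(W\mathcal LW^{-1}-\mathcal L)U\rangle.$$

Only the parts of $\mathcal L$ that change the degree contribute to the last term. Let $\beta_U=M^{-1}\mathcal E(U)+\varepsilon^d\|U\|^2$. This is the right side of Lemma 5.1 for $w=(M+n)^{-1}$, up to a constant independent of $M$.

The operator $A$ changes the degree by at most one, and its lowering part is $A_-=-A_+^*$. By (2.1), the raising part $A_+$ is a sum over exchanges of terms $\Pi_bo_b\nabla_b$. Here $o_b$ is bounded and $\Pi_b$ projects on the products containing both variables of $b$. The ratios of consecutive values of $W$ are $1+O((M+n)^{-1})$. So the contribution of $A$ is at most $C\beta_U^{1/2}\mathcal E(U)^{1/2}$.

The collision operator is symmetric. In the real part, its component from degree $n$ to degree $n'$ is therefore multiplied by

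$$\frac12\Big(\frac{W(n')}{W(n)}+\frac{W(n)}{W(n')}-2\Big)=O((M+n)^{-2}).$$

Each homogeneous part of the collision operator at $x$ has the form $Q_xo_xQ_x$. Here $Q_x$ is the admissible projection, on the site $x$, orthogonal to $1$ and to the $I_x^\beta$. So the collisions contribute at most $C\beta_U$.

Since $\varepsilon^d\le\varepsilon\lambda$, the two contributions together are at most $\frac12\|U\|_{1,\lambda}^2$ when $M$ and $L$ are large. ∎

*The commutation formula*

If $o$ is an annihilator with symbol $\varphi$, then $[o,\mathcal L]$ is a local operator. It kills $1$ and the total conserved quantities, and its symbol is $\mathcal L^*\varphi$. Two annihilators with the same symbol differ by an interaction. Therefore:

$$\text{if }o'\text{ is an annihilator with symbol }\mathcal L^*\varphi,\text{ then }[o,\mathcal L]-o'\text{ is an interaction.}\tag{5.8}$$

We write $J(k)$ for any finite linear combination of transforms of fixed interactions, with coefficients bounded in $k$. It satisfies (5.6). Put $\mathsf G_0=-i\sum_\alpha\sin k_\alpha\,E_\alpha-\chi\omega$. Then (2.2) for $\mathcal L^*$ and (5.8) give

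$$[a(k),\mathcal L]=\overline{\mathsf G_0}\,a(k)-\sum_\alpha\bar\theta_\alpha o^{g_\alpha}(k)+J(k).$$

Let $(\lambda-\mathcal L)u=f$ with $f$ centered. The function $a(k)u^\perp=(a(k)u)^\circ$ solves

$$(\lambda-\mathcal L-\overline{\mathsf G_0})\,a(k)u^\perp=\Big(a(k)f-\sum_\alpha\bar\theta_\alpha o^{g_\alpha}(k)u+J(k)u\Big)^\circ.$$

By dissipativity, $\lambda\|a(k)u^\perp\|$ is at most the norm of the right side. Square, divide by $\varepsilon^2+\omega$, and sum over $k$. Using (5.5), (5.6) and Lemmas 5.2 and 5.3, we obtain the rough estimate

$$\|\lambda u^\perp\|_*\le C(\|f\|_*+|||u|||),\qquad |||u|||\le C\|Wf\|_*.\tag{5.9}$$

*A corrector of fixed accuracy*

For $\rho\in\mathcal G$, let $\rho^\Sigma$ be the formal sum $\sum_x\tau_x\rho$. Each $a_0^\beta\rho^\Sigma$ is a local function, and it is centered when $\beta\le m$. For such $\beta$, let $s_\beta(k)$ be its spectral density under translations. We define a Hilbert seminorm on $\mathcal G$ by

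$$\|\rho\|_*^2:=\lim_{L\to\infty}\|\hat\rho(0)\|_*^2=\|N\hat\rho(0)\|^2+\sum_{\beta\le m}\int_{[-\pi,\pi]^d}\frac{s_\beta(k)}{\omega(k)}\frac{dk}{(2\pi)^d}.$$

The first term on the right does not depend on $L$ once $L$ is large.

**Lemma 5.4.** *For $g\in\mathcal G$ and $\delta>0$ there is $h\in\mathcal G$ with $\|\mathcal L^*h-g\|_*<\delta$.*

*Proof.* Apply Lemma A.1 to $\mathcal L^*$, obtaining $(\lambda-\mathcal L^*)h_\lambda=g+\tilde g_\lambda$. Choose $\ell$ so large that the second bound of (5.7) for $\tilde g_\lambda$ is at most $\lambda$. By (5.9),

$$\|\lambda h_\lambda\|_*\le C,\qquad \|\lambda N\hat h_\lambda(0)\|\le C\lambda^{1/2}.$$

Pair $\lambda h_\lambda$ with a fixed $\rho\in\mathcal G$, and split the integral at $|k|=r$. The pairing is at most $C_\rho(r^{(d-2)/2}+r^{-2}\lambda^{1/2})$. Hence $g+\mathcal L^*h_\lambda=\lambda h_\lambda-\tilde g_\lambda$ tends weakly to zero in the Hilbert completion as $\lambda\to0$. By Mazur's lemma, some convex combinations tend to zero in norm. Take for $h$ minus such a combination of the $h_\lambda$. ∎

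Write $\rho\equiv\rho'$ if $\rho-\rho'=\sum_\alpha(\tau_{-e_\alpha}-1)\varphi_\alpha$ with local $\varphi_\alpha$. Say that an admissible $o$ has *size* $s$ if, for all large $L$ and all $f$,

$$\Big(\sum_x\|(1+N)^{-1/2}o_xf\|^2\Big)^{1/2}\le s\,\mathcal E(f)^{1/2}+C_o\,\varepsilon^{d/2}\|N^{1/2}f\|.\tag{5.10}$$

Sizes are subadditive. By Lemma 5.1, every admissible operator has a finite size.

**Lemma 5.5.** *If $\rho\in\mathcal G$ and $\|\rho\|_*<\delta$, there is an admissible $o$ of size $C\delta$ with $o^*1\equiv\rho$. The constant $C$ does not depend on $\rho$ or $\delta$.*

*Proof.* Put $F^\beta=(1+N)^{-1}a_0^\beta\rho^\Sigma$. From $\rho=\sum_ia_i^*a_iN^{-1}\rho$ we get $\rho\equiv\sum_\beta(a_0^\beta)^*F^\beta$, where the sum is over all $\beta\le|\mathcal V|$.

For a local $F$, the Schwarz inequality and the bound $1+n+n'\le(1+n)(1+n')$ give

$$\|(1+N)^{-1/2}o^Ff\|\le\|(1+N)^{1/2}F\|\,\|(1+N)^{-1/2}f\|.$$

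So if $o'$ has size $s$, then $o^Fo'$ has size $s\|(1+N)^{1/2}F\|$, and its symbol is $o'^*F$. For $\beta>m$ we take $o^{F^\beta}a_0^\beta$, which has size $C\delta$ by (5.1).

Now fix $\beta\le m$ and write $F=F^\beta$. Let $q_n$ be the $n$-step law of the lazy random walk with Fourier multiplier $1-\omega/4d$. Put $\mathfrak g=(4d)^{-1}\sum_{j<n}q_j$. Then $\delta_0-q_n=-\Delta\mathfrak g$, and the multiplier of $\mathfrak g$ lies between $0$ and $1/\omega$. Hence

$$F=\sum_\alpha(\tau_{e_\alpha}-1)F_\alpha+\sum_yq_n(y)\tau_yF,\qquad F_\alpha=(\tau_{-e_\alpha}-1)\sum_y\mathfrak g(y)\tau_yF.$$

By Plancherel's formula, $\sum_\alpha\|(1+N)^{1/2}F_\alpha\|^2\le\|\rho\|_*^2$, uniformly in $n$. The first sum is therefore represented by $\sum_\alpha o^{F_\alpha}(a_{-e_\alpha}^\beta-a_0^\beta)$, which has size $C\delta$.

The second sum is represented by

$$\sum_yq_n(y)\,o^Fa_y^\beta=\sum_{y\in\Lambda}q_n(y)\,o^Fa_y^\beta+\sum_yq_n(y)\,a_y^\beta o^F,$$

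where $\Lambda$ is the box of $o^F$. The first part has size tending to zero as $n\to\infty$, because $q_n(\Lambda)\to0$.

For the second part, apply (5.2) to $f_x=N^{-1/2}o_x^Ff$, with $N^{-1/2}=0$ on constants. Note that $(1+N)^{-1/2}a_i=a_iN^{-1/2}$. By (5.4) and Lemma 5.1,

$$\sum_x\mathcal E^{\rm ex}(f_x)\le C_F\big(\mathcal E(f)+\varepsilon^d\|N^{1/2}f\|^2\big),\qquad \sum_x\|N^{1/2}f_x\|^2\le C_F\|N^{1/2}f\|^2.$$

This part thus has size $C_F\sup_L|q_n|_-\le C_Fn^{(2-d)/4}$. Choosing $n$ large completes the proof. ∎

*Proof of Theorem 3.2*

By (5.7) and Lemmas 5.2 and 5.3, we have $\|\hat g(p)\|_{-1,\varepsilon^2}+\|u\|_{1,\lambda}+|||u|||\le C$. Fix a small $\delta>0$. Below, $C$ is independent of $\delta$, while $C_\delta$ may depend on it.

*Step 1: a corrected annihilator.* Apply Lemmas 5.4 and 5.5 to the components of the currents $g_\alpha$. We obtain vectors $h_\alpha$ with components in $\mathcal G$, and vectors $o_\alpha$ of admissible operators of size $C\delta$, with symbols $\rho_\alpha$, such that

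$$\mathcal L^*h_\alpha=g_\alpha+\rho_\alpha+\sum_{\alpha'}(\tau_{-e_{\alpha'}}-1)(B_{\alpha\alpha'}I_0+\varphi_{\alpha\alpha'}).$$

Here the $B_{\alpha\alpha'}$ are matrices, chosen so that the components of $\varphi_{\alpha\alpha'}$ lie in $\mathcal G$. Put

$$\psi=\hat I(k)+\sum_\alpha\theta_\alpha\hat h_\alpha(k),\qquad \tilde a(k)=a(k)+\sum_\alpha\bar\theta_\alpha o^{h_\alpha}(k),\qquad \mathsf G=\mathsf G_0+\sum_{\alpha,\alpha'}\theta_\alpha\theta_{\alpha'}B_{\alpha\alpha'}.$$

By (2.3) and (5.8), there is a finite family $(\varphi_l)$ in $\mathcal G$ such that

$$\mathcal L^*\psi=\mathsf G\psi+\sum_\alpha\theta_\alpha\hat\rho_\alpha(k)+\sum_lO_\delta(\omega)\,\hat\varphi_l(k),\tag{5.11}$$

$$[\tilde a(k),\mathcal L]=\overline{\mathsf G}\,\tilde a(k)+\sum_\alpha\bar\theta_\alpha o_\alpha(k)+\sum_lO_\delta(\omega)\,o^{\varphi_l}(k)+J(k).\tag{5.12}$$

*Step 2: dissipativity.* We claim that, for small $\delta$ and large $L$, there is $\omega_\delta>0$ with

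$$\mathsf G+\mathsf G^\dagger\le-\chi\omega\qquad\text{whenever }\omega(k)\le\omega_\delta.\tag{5.13}$$

This is clear for $k=0$. Otherwise, let $c\in\mathbb C^m$ be a unit vector and $\psi_c=\sum_\beta c_\beta\psi^\beta$.

The Gram matrix of $\psi$ is $1+O_\delta(\omega)$. Also $\langle\hat\varphi_l(k),\psi_c\rangle=O_\delta(\omega^{1/2})$ and $\mathsf G=O_\delta(\omega^{1/2})$. Since $\langle\hat\rho_\alpha(k),\psi_c\rangle=\mathbb E[o_\alpha(k)\psi_c]$, this term is bounded by the left side of (5.10) with $f=\psi_c$. Testing (5.11) against $\psi_c$ therefore gives

$$-\operatorname{Re}(c^T\mathsf G\bar c)\ge\mathcal E(\psi_c)-C\delta\,\omega^{1/2}\mathcal E(\psi_c)^{1/2}-C_\delta\big(\omega^{3/2}+\varepsilon^{d/2}\omega^{1/2}\big).$$

The exchange energy of the degree-one part of $\psi_c$ gives $\mathcal E(\psi_c)\ge\chi\omega(1-C_\delta\omega)$. Since $\varepsilon^{d/2}\le C\varepsilon^{1/2}\omega^{1/2}$, the claim follows.

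*Step 3: the energy estimate.* Put

$$z(k)=\sum_\alpha\|(o_\alpha(k)u)^\circ\|_{-1,\lambda}^2,\qquad y(k)=\sum_o\|o(k)u\|_{1,1}^2.$$

In $y(k)$, the sum runs over the admissible operators $o^{h_\alpha^\beta}$, $o^{\varphi_l}$ and $a_{e_\alpha}^\beta-a_0^\beta$. By (5.5), $\sum_ky(k)\le C_\delta$.

By (5.12), the function $V=(\tilde a(k)u)^\circ$ solves

$$(\lambda-\mathcal L-\overline{\mathsf G})V=\Big(\tilde a(k)\hat g(p)+J(k)u+\sum_\alpha\bar\theta_\alpha o_\alpha(k)u+\sum_lO_\delta(\omega)\,o^{\varphi_l}(k)u\Big)^\circ.$$

By (5.7) and (5.6), the first two terms on the right have norm at most $C_\delta\varepsilon^{d/2}$ after centering. For $\omega\le\omega_\delta$, test the equation against $V$ and use (5.13). Since $\|V-a(k)u^\perp\|_{1,\lambda+\omega}^2\le C\omega y(k)$, we obtain

$$\|a(k)u^\perp\|_{1,\lambda+\omega}^2\le C\omega z(k)+C_\delta\Big(\frac{\varepsilon^d}{\lambda+\omega}+\omega y(k)\Big).\tag{5.14}$$

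For $\omega>\omega_\delta$ the left side is at most $Cy(k)/\omega$, because $\theta_\alpha a(k)$ is the transform of $a_{e_\alpha}-a_0$. So (5.14) holds for all $k$.

Now define

$$\mathcal Y=\sum_k\frac\lambda{\varepsilon^2+\omega(k)}\,\|a(k)u^\perp\|_{1,\lambda+\omega(k)}^2.$$

Comparison with an integral gives

$$\lambda\varepsilon^d\sum_k\frac1{(\varepsilon^2+\omega)(\lambda+\omega)}\le\varepsilon^{d-2}+C\lambda\int_{[-\pi,\pi]^d}\frac{dk}{|k|^2(\lambda+|k|^2)}\le C\vartheta(\lambda).$$

Hence (5.14) yields

$$\mathcal Y\le C\lambda\sum_kz(k)+C_\delta\vartheta(\lambda).\tag{5.15}$$

*Step 4: absorption.* Apply Lemma 5.2 to $(o_\alpha(k)u)^\circ$ with $\nu=\lambda$. Then use Parseval's identity in $k$, and (5.5) for the last term of that lemma. We get

$$\lambda\sum_kz(k)\le C\sum_{k'}\frac\lambda{\lambda+\omega(k')}\sum_{\alpha,x}\|(1+N)^{-1/2}a(k')o_{\alpha,x}u\|^2+C_\delta\lambda.$$

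We move $a(k')$ past $o_{\alpha,x}$. The commutator is $\varepsilon^{d/2}$ times a bounded combination of finitely many admissible operators $[a_y,o_{\alpha,x}]$, with $y$ near $x$. By (5.5), its total contribution is at most

$$C_\delta\,\lambda\varepsilon^d\sum_{k'}(\lambda+\omega(k'))^{-1}\le C_\delta\lambda.$$

For the remaining term, (5.10) gives

$$\sum_x\|(1+N)^{-1/2}o_{\alpha,x}a(k')u\|^2\le C\delta^2\,\mathcal E(a(k')u^\perp)+C_\delta\varepsilon^d\|N^{1/2}a(k')u\|^2.$$

After summation over $k'$, the first part contributes at most $C\delta^2\mathcal Y$. The second contributes at most

$$C_\delta\varepsilon^d\|Nu\|^2\le C_\delta\varepsilon^d/\lambda\le C_\delta\varepsilon^{d-2}\le C_\delta\vartheta(\lambda).$$

Inserting these bounds in (5.15), we find

$$\mathcal Y\le C\delta^2\mathcal Y+C_\delta\vartheta(\lambda).$$

The quantity $\mathcal Y$ is finite because the state space is finite. Fixing $\delta$ small, we conclude that $\mathcal Y\le C\vartheta(\lambda)$.

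Finally, Lemma 5.2 gives

$$\|\lambda u^\perp\|_{-1,\varepsilon^2}^2\le C\|\lambda u^\perp\|_*^2\le C(\mathcal Y+\lambda).$$

By (5.1) and (5.5),

$$\lambda\|u^\perp\|^2\le\lambda\sum_k\|a(k)u^\perp\|^2+C\lambda\le\mathcal Y+C\lambda.$$

This proves Theorem 3.2, and with it Theorems 3.1 and 3.3. ∎

## Appendix

**Lemma A.1.** *Let $g\in\mathcal G$, $0<\lambda\le1$ and $\ell\ge\ell_0(g)$. There are $h,\tilde g\in\mathcal G$, supported in a box of side $\ell+2$ around the origin, such that*

$$(\lambda-\mathcal L)h=g+\tilde g,\qquad \|h\|_\infty\le C\lambda^{-1},\qquad \|\tilde g\|_\infty\le C\lambda^{-1}\ell^de^{-c\lambda\ell}.$$

*The identity holds on $\mathbb Z^d$ and on every torus with $L\ge4\ell$. Moreover, $K_\lambda^L(0)\to K_\lambda$ as $L\to\infty$.*

*Proof.* Let $\mathcal L_\ell$ be the generator on the box of side $\ell$ with periodic boundary conditions, and put $h=(\lambda-\mathcal L_\ell)^{-1}g$. The conservation laws give $h\in\mathcal G$. Hence $\tilde g=(\mathcal L_\ell-\mathcal L)h$ also lies in $\mathcal G$.

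We use the finite speed of propagation [Li, Theorem I.3.9]: changing one variable at distance $r$ from the origin changes $e^{t\mathcal L_\ell}g$ by at most $C\min(1,e^{Ct-r})$. Every move in $\mathcal L_\ell-\mathcal L$ that affects $h$ lies at the boundary of the box. Integrating in time gives the bound on $\tilde g$.

The semigroup is a contraction for the semi-inner product $\sum_x\operatorname{Cov}(\tau_xf,f')$, both on the torus and on $\mathbb Z^d$. So $K_\lambda^L(0)$ and $K_\lambda$ both differ from $\sum_x\langle\tau_xg',h\rangle$ by at most $C\lambda^{-1}\ell^{d/2}\|\tilde g\|_\infty$. Let $L\to\infty$ and then $\ell\to\infty$. ∎

The last lemma is a quantitative form of the averaging argument of [EP] used in [BEM2].

**Lemma A.2.** *Under (G), for $0\le t\le T$,*

$$\big|e^{-itE(n)/\varepsilon}e^{t\mathsf A_\varepsilon(n)}-e^{-t\bar D(n)}\big|\le C\varepsilon\langle n\rangle^4.$$

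*Proof.* The matrix $U(t)=e^{-itE(n)/\varepsilon}e^{t\mathsf A_\varepsilon(n)}$ is a contraction and solves $U'=-D_\varepsilon(t)U$. Let $\mathsf B(t)=\int_0^t(D_\varepsilon(s)-\bar D(n))\,ds$. Expanding in the spectral projections of $E(n)$ and using (G), we get $|\mathsf B(t)|\le C\varepsilon|n|^2$. It remains to integrate by parts in

$$U(t)-e^{-t\bar D(n)}=-\int_0^te^{-(t-s)\bar D(n)}\,\mathsf B'(s)\,U(s)\,ds.\qquad∎$$
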